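\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,top=3.4cm,bottom=3.4cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalfont\normalsize\bfseries}{\thesubsection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Euc}{\mathrm{Euc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\expap}{\exp_{\mathrm{ap}}}
\DeclareMathOperator{\ad}{ad}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

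\begin{document}

\title{Commutators and ball-box theorem for horizontally\\ regular vector fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cH=\{X_1,\dots,X_m\}$ be a family of $C^1$ vector fields in $\R^n$. Suppose that their coefficients can be differentiated $s-1$ times along the flows of $\cH$, and that the last derivatives are Lipschitz for the distance defined by $\cH$. Montanari and Morbidelli proved that the natural definitions of a nested commutator of such fields coincide. We give a one-page proof, based on Taylor's formula in one variable and on an identity for group commutators.

As an application we obtain a short, self-contained proof of their ball-box theorem, together with the doubling property and the Poincar\'e inequality.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns the commutators of a family $\cH$ of $C^1$ vector fields $X_j=f_j\cdot\nabla$, $j=1,\dots,m$, whose coefficients have higher derivatives only along the flows of $\cH$. The setting was introduced by Montanari and Morbidelli in \cite{MM}. We give short proofs of the main theorem of that paper, which says that the different notions of commutator agree, and of its main application, a ball-box theorem.

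The difficulty can already be seen at length three. Let
$X^\sharp\psi(x):=\frac{d}{dt}\psi(e^{tX}x)|_{t=0}$, and let $f_{jk}:=X_j^\sharp f_k-X_k^\sharp f_j$ be the coefficient of $[X_j,X_k]$. There are two candidates for the coefficient of $[X_i,[X_j,X_k]]$:
\[
X_i^\sharp f_{jk}-(X_j^\sharp X_k^\sharp-X_k^\sharp X_j^\sharp)f_i
\qquad\text{and}\qquad
X_i^\sharp f_{jk}-f_{jk}\cdot\nabla f_i .
\]
Their equality is usually deduced from the symmetry of the Euclidean second derivatives of $f_i$, which need not exist here.

In general, a word $w$ in the letters $1,\dots,m$ gives an operator $X_w^\sharp$, the nested commutator of the Lie derivatives, and a vector field $X_w=f_w\cdot\nabla$. These objects and the classes $C^{k,1}_{\cH,\loc}$ are defined in Section~\ref{sec:prel}. The following is \cite[Theorem~3.1]{MM}; the case $s=3$ contains \cite[Theorem~1.1]{MM}.

\begin{theorem}\label{thm:main}
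Let $f_1,\dots,f_m\in C^1_\Euc\cap C^{s-1,1}_{\cH,\loc}$, and let $w$ be a word of length $\ell$, where $1\le\ell\le s-1$. Then:
\begin{itemize}
\item[(i)] $X_w\psi=X_w^\sharp\psi$ for every $\psi\in C^1_\Euc\cap C^{\ell,1}_{\cH,\loc}$;
\item[(ii)] $\ad_ZX_w=[Z,X_w]$ for every $Z=\zeta\cdot\nabla$ with $\zeta\in C^1_\Euc\cap C^{\ell,1}_{\cH,\loc}$. In particular $\ad_{X_j}X_w=X_{jw}$ for all $j$.
\end{itemize}
\end{theorem}

In \cite{MM}, $X_w^\sharp\psi(x)$ is written as the limit of $\tau^{-\ell}$ times a signed sum of values of $\psi$, taken at points whose distance from $x$ is of order $\tau$. Euclidean differentiability of $\psi$ controls such a sum only up to $o(\tau)$. The limit is therefore computed by de l'H\^opital's rule, inside an induction on $\ell$. This requires generalized Jacobi identities, a second family of commutator identities, and a theorem on polynomial identities.

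We replace the signed sum by the value of $\psi$ at a single point $C^w_\tau x$, where $C_\tau^w$ is the iterated commutator of the flows. Taylor's formula along the flows gives
\[
\psi(C^w_\tau x)=\psi(x)+\tau^\ell X_w^\sharp\psi(x)+o(\tau^\ell).
\]
The coordinate functions are admissible choices of $\psi$, so $C^w_\tau x=x+\tau^\ell f_w(x)+o(\tau^\ell)$. The chain rule now proves (i). None of the three algebraic results just mentioned is needed.

The ingredients of this argument are classical. The formal series attached to a path goes back to Chen \cite{Chen}, and a Taylor formula along products of flows is also used in \cite[Lemma~2.11]{MM}. For smooth fields, the expansion of $C^w_\tau$ can be found in \cite{NSW} and in Mauhart and Michor \cite{MaMi}, who also use the fact that the first nonvanishing derivative of a curve is a tangent vector. See \cite[Appendix~A]{Jean} for Taylor expansions of coordinate functions along products of flows. Expansions under finite Euclidean regularity are proved in \cite{RS,BBP,FR}. Our observation is that the expansion needs only horizontal derivatives, and that it then implies Theorem~\ref{thm:main}.

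We turn to the application. Let $Y_1,\dots,Y_q$ be the fields $X_w$ with $1\le|w|\le s$, and let $\ell_i$ be the length of $Y_i$. The H\"ormander condition of step $s$ says that they span $\R^n$ at every point. For $I=(i_1,\dots,i_n)\in\{1,\dots,q\}^n$, the \emph{almost exponential map} is
\begin{equation}\label{eq:E}
E_{I,x,r}(h):=\expap(h_1r^{\ell_{i_1}}Y_{i_1})\cdots\expap(h_nr^{\ell_{i_n}}Y_{i_n})\,x ,
\end{equation}
with $\expap$ as in \eqref{eq:expap}. We write $B_\cc$ and $B_\varrho$ for the control balls of $\cH$ and of the weighted family $Y_1,\dots,Y_q$; see Section~\ref{sec:ballbox}. The Euclidean ball of radius $\delta$ about the origin is $B_\Euc(\delta)$.

\begin{theorem}\label{thm:ballbox}
Let $f_1,\dots,f_m\in C^1_\Euc\cap C^{s-1,1}_{\cH,\loc}$ and assume the H\"ormander condition of step $s$. For every bounded $\Omega\subset\R^n$ there is $C>1$ with the following properties. If $x\in\Omega$ and $0<r<C^{-1}$, then for a suitable $I$ the map $E=E_{I,x,r}$ is $C^1$ and one-to-one on $B_\Euc(1)$, and
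\begin{gather}
0<C^{-1}|\det dE(0)|\le|\det dE(h)|\le C|\det dE(0)|\quad\text{for }|h|<1,\label{eq:jac}\\
E(B_\Euc(1))\supset B_\varrho(x,C^{-1}r).\label{eq:incl}
\end{gather}
Moreover, for all such $x,r$ and every $C^1$ function $u$,
\begin{gather}
|B_\cc(x,2r)|\le C|B_\cc(x,r)|,\label{eq:doub}\\
\int_{B_\cc(x,r)}|u-u_{B_\cc(x,r)}|\,dy\le Cr\sum_{j=1}^m\int_{B_\cc(x,Cr)}|X_ju|\,dy .\label{eq:poinc}
\end{gather}
\end{theorem}

This is \cite[Theorem~1.2]{MM}, except that the Euclidean continuity of the $Y_i$ is a hypothesis there. We show that it is automatic. The proof in \cite{MM} draws on \cite{NSW,Mor,LM,MM12,MMa,MMb}. Ours uses Theorem~\ref{thm:main} and standard facts on flows of $C^1$ vector fields.

Several of its ideas come from those papers. The choice of a maximal determinant, the lifting of paths, and the transfer of injectivity from one chart to another are due to Nagel, Stein and Wainger \cite{NSW}; see \cite{Mor} for the maps $E$. The transport of commutators along flows is used in \cite{TW,MM12,MM,MMa}. The passage to the Poincar\'e inequality, first proved for smooth fields by Jerison \cite{Jer}, is that of Lanconelli and Morbidelli \cite{LM}.

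There are two simplifications. First, we read $dE$ off the logarithmic derivative of a formal series, which replaces the calculus of integral remainders in \cite{MM12,MMa}. Second, we prove injectivity by an induction from $r$ to $\kappa r$, with $\kappa$ fixed and with the same domain at every step. No covering argument is required.

\section{Preliminary facts on horizontal regularity}\label{sec:prel}

\subsection{Horizontal regularity classes}

\paragraph{Products of flows.}
Throughout, $f_j\in C^1_\Euc(\R^n,\R^n)$, where the subscript refers to ordinary Euclidean regularity. A \emph{product of flows} is a local diffeomorphism given together with a factorization
\begin{equation}\label{eq:Phi}
\Phi=e^{t_NX_{j_N}}\cdots e^{t_1X_{j_1}} .
\end{equation}
We put $|\Phi|:=|t_1|+\dots+|t_N|$. The inverse $\Phi^{-1}$ is factorized by reversing the order and the signs. The distance $d(x,y)\in[0,\infty]$ is the infimum of $|\Phi|$ over all products of flows with $\Phi x=y$.

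\paragraph{Regularity classes.}
A function $\psi$ belongs to $C^k_\cH$ if all its derivatives $X_{j_1}^\sharp\cdots X_{j_p}^\sharp\psi$, $0\le p\le k$, exist everywhere and are continuous with respect to $d$. It belongs to $C^{k,1}_{\cH,\loc}$ if, in addition, those of order $k$ are $d$-Lipschitz on every bounded subset of $\R^n$. Vector-valued functions are treated componentwise.

Let $\iota(x):=x$. Since $X_j^\sharp\iota=f_j$, we have $\iota\in C^k_\cH$ as soon as all $f_j\in C^{k-1}_\cH$.

\paragraph{Commutators.}
Let $A_1,\dots,A_m$ be non commuting indeterminates. For a word $w=w_1\cdots w_\ell$ of length $|w|=\ell$, let
\[
A_w:=[A_{w_1},[A_{w_2},\dots,[A_{w_{\ell-1}},A_{w_\ell}]\dots]] .
\]
If $P$ is a polynomial in the $A_j$, then $P^\sharp$ is the operator obtained by replacing each $A_j$ by $X_j^\sharp$. If $P$ is a formal series, then $P_{\le k}$ is the sum of its terms of degree at most $k$.

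\begin{definition}\label{def:comm}
We set
\[
X_w^\sharp:=(A_w)^\sharp,\qquad f_w:=X_w^\sharp\iota,\qquad X_w:=f_w\cdot\nabla .
\]
For $Z=\zeta\cdot\nabla$ we set
\[
[Z,X_w]:=(Z^\sharp f_w-X_w^\sharp\zeta)\cdot\nabla,\qquad
\ad_ZX_w:=(Z^\sharp f_w-X_w\zeta)\cdot\nabla .
\]
\end{definition}

These are the definitions of \cite{MM}, where the monomials of $A_w$ are written out by means of permutations. The last two expressions are understood at the points where their common term $Z^\sharp f_w$ exists. Under the hypotheses of Theorem~\ref{thm:main}, this is every point when $Z=X_j$. Since $A_{jw}=A_jA_w-A_wA_j$, we have $[X_j,X_w]=X_{jw}$.

\subsection{Non commutative formulas}\label{sec:formulas}

To the product \eqref{eq:Phi} we attach the formal series
\[
S(\Phi):=e^{t_1A_{j_1}}\cdots e^{t_NA_{j_N}} .
\]
Thus $S(\Phi\Psi)=S(\Psi)S(\Phi)$ and $S(\Phi^{-1})=S(\Phi)^{-1}$.

\begin{lemma}[Taylor formula]\label{lem:taylor}
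Let $\ell\ge0$ and $\psi\in C^\ell_\cH$. Fix $x\in\R^n$ and the indices $j_1,\dots,j_N$ in \eqref{eq:Phi}. Then
\[
\psi(\Phi x)=\bigl(S(\Phi)_{\le\ell}\bigr)^\sharp\psi(x)+o(|\Phi|^\ell)\qquad\text{as }|\Phi|\to0 .
\]
\end{lemma}

\begin{proof}
We use induction on $N$, for all $\ell$ and $\psi$ at once. The case $N=0$ is trivial. Let $\Phi=e^{tX_j}\Psi$. For $k\le\ell$, the $k$-th derivative of $\sigma\mapsto\psi(e^{\sigma X_j}\Psi x)$ is $(X_j^\sharp)^k\psi(e^{\sigma X_j}\Psi x)$. If $|\sigma|\le|t|$, the point $e^{\sigma X_j}\Psi x$ is within $d$-distance $|\Phi|$ of $x$. Hence the $\ell$-th derivative has oscillation $o(1)$ on this interval, and Taylor's formula in one variable gives
\[
\psi(\Phi x)=\sum_{k=0}^\ell\frac{t^k}{k!}\,(X_j^\sharp)^k\psi(\Psi x)+o(|\Phi|^\ell).
\]
Apply the induction hypothesis to $\Psi$ and $(X_j^\sharp)^k\psi\in C_\cH^{\ell-k}$. The new errors are $o(|\Phi|^\ell)$, and the main terms add up correctly because
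\[
\sum_{k=0}^\ell S(\Psi)_{\le\ell-k}\,\frac{t^kA_j^k}{k!}=\bigl(S(\Psi)e^{tA_j}\bigr)_{\le\ell}=S(\Phi)_{\le\ell}.\qedhere
\]
\end{proof}

For $\tau\ge0$, the \emph{commutators of flows} are defined by
\[
C^j_\tau:=e^{\tau X_j},\qquad
C^{jw}_\tau:=(C^w_\tau)^{-1}e^{-\tau X_j}\,C^w_\tau\,e^{\tau X_j}.
\]
Each $C^w_\tau$ has a fixed number of factors, all with time $\pm\tau$.

\begin{lemma}\label{lem:group}
If $|w|=\ell$, then $S(C^w_\tau)=1+\tau^\ell A_w+(\text{terms of degree}>\ell)$.
\end{lemma}

\begin{proof}
This is clear for $\ell=1$. Assume it for $w$, and put $a=e^{\tau A_j}$, $b=S(C^w_\tau)$. Then
\[
S(C^{jw}_\tau)=aba^{-1}b^{-1}=1+[a-1,\,b-1]\,a^{-1}b^{-1}.
\]
Up to terms of degree greater than $\ell+1$, this equals $1+[\tau A_j,\tau^\ell A_w]=1+\tau^{\ell+1}A_{jw}$.
\end{proof}

\section{Commutator identities}\label{sec:comm}

We prove a slightly stronger statement than Theorem~\ref{thm:main}. It involves no Lipschitz condition, and Euclidean differentiability of $\psi$ is needed at one point only.

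\begin{theorem}\label{thm:pointwise}
Let $|w|=\ell\ge1$ and $f_1,\dots,f_m\in C^1_\Euc\cap C^{\ell-1}_\cH$. If $\psi\in C^\ell_\cH$ is differentiable at $x$ in the Euclidean sense, then $X_w^\sharp\psi(x)=f_w(x)\cdot\nabla\psi(x)$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:taylor} and~\ref{lem:group} give, as $\tau\downarrow0$,
\begin{equation}\label{eq:first}
\psi(C^w_\tau x)=\psi(x)+\tau^\ell X_w^\sharp\psi(x)+o(\tau^\ell).
\end{equation}
The same formula holds for $\iota\in C^\ell_\cH$, and reads
\[
C^w_\tau x=x+\tau^\ell f_w(x)+o(\tau^\ell).
\]
Since $\psi$ is differentiable at $x$, it follows that
\[
\psi(C^w_\tau x)=\psi(x)+\tau^\ell f_w(x)\cdot\nabla\psi(x)+o(\tau^\ell).
\]
Comparison with \eqref{eq:first} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (i) is a special case of Theorem~\ref{thm:pointwise}. By Definition~\ref{def:comm}, the coefficients of $\ad_ZX_w$ and $[Z,X_w]$ differ by $X_w^\sharp\zeta-X_w\zeta$. This vanishes by (i), applied to the components of $\zeta$. The last assertion is the case $\zeta=f_j$.
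\end{proof}

\section{Applications to ball-box theorems}\label{sec:ballbox}

From now on the hypotheses of Theorem~\ref{thm:ballbox} are in force. Base points range in a bounded set, and products of flows have a bounded number of factors and small $|\Phi|$. All constants $C$ and all symbols $O(\cdot)$ are uniform under these restrictions. The differential $T(t)=De^{tX_j}(x)$ solves $\dot T=Df_j(e^{tX_j}x)\,T$. In particular $D\Phi=\Id+O(|\Phi|)$.

\subsection{Derivatives of almost exponential maps}

\begin{lemma}\label{lem:cont}
For $|w|\le s$, the function $f_w$ is continuous in the Euclidean topology.
\end{lemma}

\begin{proof}
We show by induction on the order that the horizontal derivatives of $\iota$ up to order $s$ are continuous. Let $g$ be a continuous one, of order $s-k$ with $k\ge1$. Since $g\in C^{k,1}_{\cH,\loc}$,
\[
g(e^{tX_j}x)=\sum_{i=0}^k\frac{t^i}{i!}(X_j^\sharp)^ig(x)+O(|t|^{k+1})
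\]
on a fixed interval $|t|\le t_0$, uniformly for $x$ in a bounded set. The left side is bounded. So the polynomial is uniformly bounded on the interval, and therefore its coefficients are bounded. It follows that $t^{-1}(g(e^{tX_j}x)-g(x))=X_j^\sharp g(x)+O(|t|)$. Thus $X_j^\sharp g$ is a locally uniform limit of continuous functions.
\end{proof}

For $V\colon\R^n\to\R^n$, let $\Phi^*V(x):=D\Phi(x)^{-1}V(\Phi x)$, so that $(\Phi\Psi)^*=\Psi^*\Phi^*$. For a formal series $P$, let $f_P:=(P_{\le s})^\sharp\iota$. This is linear in $P$, and $f_{A_w}=f_w$ for $|w|\le s$. The next lemma is the only place where Theorem~\ref{thm:main} is used.

\begin{lemma}\label{lem:pull}
If $|w|=\ell\le s$ and $S=S(\Phi)$, then $\Phi^*f_w=f_{SA_wS^{-1}}+O(|\Phi|^{s+1-\ell})$.
\end{lemma}

\begin{proof}
If $\ell<s$, the equation for $T$ and Theorem~\ref{thm:main} give
\[
\frac{d}{dt}(e^{tX_j})^*f_w=(e^{tX_j})^*\bigl(X_j^\sharp f_w-Df_j\,f_w\bigr)=(e^{tX_j})^*f_{jw}.
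\]
If $\ell=s$, then $f_w$ is locally bounded and $d$-Lipschitz, so $(e^{tX_j})^*f_w$ is Lipschitz in $t$. Hence for every $\ell\le s$, Taylor's formula yields
\[
(e^{tX_j})^*f_w=\sum_{k=0}^{s-\ell}\frac{t^k}{k!}f_{j^kw}+O(|t|^{s+1-\ell}),
\]
where $j^kw$ is $w$ preceded by $k$ letters $j$. This is the claim for one factor, because
\begin{equation}\label{eq:Ad}
e^{tA_j}A_we^{-tA_j}=\sum_{k\ge0}\frac{t^k}{k!}A_{j^kw}.
\end{equation}
For $\Phi=e^{tX_j}\Psi$, apply $\Psi^*$ to the expansion above and use induction on the number of factors for each $\Psi^*f_{j^kw}$.
\end{proof}

Let $R_\ell(\tau)$ denote any vector function of the form
\[
\sum_{\ell<|v|\le s}c_vf_v+O(\tau^{s+1-\ell}),
\]
where the $c_v$ do not depend on the point and $c_v=O(\tau^{|v|-\ell})$. Lemma~\ref{lem:pull} and \eqref{eq:Ad} show that
\begin{equation}\label{eq:stable}
\Phi^*\bigl(f_w+R_\ell(\tau)\bigr)=f_w+R_\ell(\tau)\qquad\text{if }|w|=\ell\text{ and }|\Phi|=O(\tau).
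\end{equation}
The \emph{approximate exponential} of $X_w$, where $|w|=\ell$, is
\begin{equation}\label{eq:expap}
\expap(tX_w):=(C^w_\tau)^{\pm1}\qquad\text{for }t=\pm\tau^\ell,\ \tau\ge0 .
\end{equation}

\begin{lemma}\label{lem:deriv}
Let $|w|=\ell\le s$ and $\Phi=\expap(tX_w)$. For small $t$, the map $(t,x)\mapsto\Phi x$ is $C^1$, and
\[
(D\Phi)^{-1}\partial_t\Phi=f_w+R_\ell(|t|^{1/\ell}).
\]
\end{lemma}

\begin{proof}
Let $t=\pm\tau^\ell\ne0$. Write $\Phi$ as in \eqref{eq:Phi}, with $t_i=\sigma_i\tau$ and $\sigma_i\in\{-1,1\}$. Let $\Phi_i$ be the product of the $i$ rightmost factors, and put $S_i=S(\Phi_i)$, $S=S(\Phi)$. The chain rule and the product rule give
\[
(D\Phi)^{-1}\partial_\tau\Phi=\sum_i\sigma_i\,\Phi_i^*f_{j_i},
\qquad
P:=(\partial_\tau S)S^{-1}=\sum_i\sigma_i\,S_iA_{j_i}S_i^{-1}.
\]
By Lemma~\ref{lem:pull}, the first sum equals $f_P+O(\tau^s)$. By \eqref{eq:Ad}, the part of $P$ of degree $k$ is $\tau^{k-1}$ times a fixed linear combination of the $A_v$ with $|v|=k$. By Lemma~\ref{lem:group}, $S=1\pm\tau^\ell A_w$ up to terms of higher degree, so $P$ begins with $\pm\ell\tau^{\ell-1}A_w$. Dividing by $dt/d\tau=\pm\ell\tau^{\ell-1}$, we obtain the formula for $t\neq0$.

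In particular $\partial_t\Phi\to f_w$ locally uniformly as $t\to0$. By the mean value theorem and Lemma~\ref{lem:cont}, $\partial_t\Phi$ exists and is continuous also at $t=0$. The differential $D\Phi$ is continuous in $(t,x)$ as well.
\end{proof}

Write \eqref{eq:E} as $E(h)=\Phi_hx$, and let $\|h\|_I:=\max_k|h_k|^{1/\ell_{i_k}}$. Then $|\Phi_h|\le Cr\|h\|_I$. By Lemma~\ref{lem:deriv}, $E$ is $C^1$ on $B_\Euc(1)$ when $r$ is small. Suppose that $Y_{i_k}=X_w$, $|w|=\ell$, and let $\Psi$ be the product of the last $n-k$ approximate exponentials in \eqref{eq:E}. The chain rule, Lemma~\ref{lem:deriv} and \eqref{eq:stable} give
\begin{equation}\label{eq:dE}
D\Phi_h(x)^{-1}\partial_kE(h)=r^\ell\,\Psi^*\bigl(f_w+R_\ell(r\|h\|_I)\bigr)(x)
=r^\ell\bigl(f_w+R_\ell(r\|h\|_I)\bigr)(x).
\end{equation}

\subsection{The ball-box theorem}

Let $G_r(y)$ be the $n\times q$ matrix with columns $r^{\ell_i}Y_i(y)$, and let $G_r^I(y)$ be the square matrix formed by its columns $i_1,\dots,i_n$. Put
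\[
\Lambda(x,r):=\max_I|\det G_r^I(x)| .
\]
We call $I$ \emph{maximal at $(x,r)$} if $|\det G^I_r(x)|\ge\frac12\Lambda(x,r)$. In that case Cramer's rule gives
\begin{equation}\label{eq:M}
G_r(x)=G_r^I(x)M,\qquad\text{where all entries of $M$ lie in $[-2,2]$.}
\end{equation}
The columns $i_1,\dots,i_n$ of $M$ form the identity matrix. By the H\"ormander condition and Lemma~\ref{lem:cont}, $\Lambda(\cdot,1)$ has a positive lower bound on bounded sets. Therefore, for $r\le1$,
\begin{equation}\label{eq:horm}
\text{every $\xi\in\R^n$ can be written as $\xi=G_r(x)b$ with $|b|\le Cr^{-s}|\xi|$.}
\end{equation}

Let $U_r(x,\delta)$ be the set of endpoints $\gamma(1)$ of Lipschitz paths with $\gamma(0)=x$ and $\dot\gamma=G_r(\gamma)b$, $|b|\le\delta$, almost everywhere. The distance $\varrho(x,y)$ is the infimum of the $r>0$ such that $y\in U_r(x,1)$. The distance $d_\cc$ is defined in the same way, using only the columns $rX_1,\dots,rX_m$. Thus $\varrho\le d_\cc\le d$. Since all $\ell_i\ge1$, we have for $0<\kappa\le1$
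\begin{equation}\label{eq:scale}
U_{\kappa r}(x,\delta)\subset U_r(x,\kappa\delta),\qquad B_\varrho(x,\kappa r)\subset U_r(x,\kappa).
\end{equation}

\begin{theorem}\label{thm:chart}
Let $\Omega$ be bounded. There are $r_0,\e\in(0,1)$ and $C_1>1$ such that, if $x\in\Omega$, $0<r\le r_0$ and $I$ is maximal at $(x,r)$, then $E=E_{I,x,r}$ satisfies:
\begin{itemize}
\item[(a)] $C_1^{-1}\Lambda(x,r)\le|\det dE(h)|\le C_1\Lambda(x,r)$ for $|h|<\e$;
\item[(b)] $U_r(x,\delta/C_1)\subset E(B_\Euc(\delta))\subset U_r(x,C_1\delta)$ for $0<\delta\le\e$;
\item[(c)] $E$ is one-to-one on $B_\Euc(\e)$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $r_0$ so small that the previous subsection applies for $r\le r_0$ and $|h|<1$. Put $\theta:=|h|^{1/s}$, so that $\|h\|_I\le\theta$.

\step{Step 1. Proof of (a).}
By \eqref{eq:horm}, any vector $r^\ell R_\ell(r\theta)(x)$ with $\ell\le s$ has the form $G_r(x)b$ with $|b|\le C\theta$. Hence \eqref{eq:dE}, \eqref{eq:stable} and \eqref{eq:M} give
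\begin{align}
dE(h)&=D\Phi_h(x)\,G_r^I(x)\,\bigl(\Id+O(\theta)\bigr),\label{eq:key1}\\
G_r(E(h))&=D\Phi_h(x)\,G_r^I(x)\,\bigl(M+O(\theta)\bigr).\notag
\end{align}
The first identity proves (a) on a small ball $B_\Euc(\e_0)$, where $E$ is therefore a local diffeomorphism. Combining the two identities we get, for $|h|<\e_0$ with $\e_0$ small enough,
\begin{equation}\label{eq:key2}
dE(h)^{-1}G_r(E(h))=M+O(\theta),\qquad
dE(h)=G_r^I(E(h))\bigl(\Id+O(\theta)\bigr).
\end{equation}

\step{Step 2. Proof of (b) for all $\delta\le\e_0$.}
The second inclusion follows from the second formula in \eqref{eq:key2}, applied to the path $t\mapsto E(th)$.

For the first, let $\gamma(0)=x$ and $\dot\gamma=G_r(\gamma)b$ with $|b|\le\delta/C_1$. Let $\eta$ be the maximal continuous path in $B_\Euc(\delta)$ with $\eta(0)=0$ and $E\circ\eta=\gamma$. It is locally Lipschitz, and $\dot\eta=dE(\eta)^{-1}G_r(E(\eta))b$ almost everywhere. By \eqref{eq:key2}, $|\dot\eta|\le\delta/2$ if $C_1$ is large. Thus $\eta$ has a limit in $B_\Euc(\delta)$ at the end of its interval of definition, and $E$ is locally invertible there. By maximality, $\eta$ is defined on $[0,1]$, and $\gamma(1)=E(\eta(1))$.

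\step{Step 3. Proof of (c).}
Put $\kappa:=C_1^{-2}$. The number $\e\le\e_0$ will be chosen at the end, and the constants below do not depend on it. We use the following criterion, obtained by integrating along segments: a $C^1$ map $\Theta$ on a ball is one-to-one if $|L^{-1}d\Theta-\Id|\le\frac12$ for some fixed invertible matrix $L$.

First let $\kappa r_0<r\le r_0$, and take $L=G_r^I(x)$. We have $|L|\le C$, and $|L^{-1}|\le C(\kappa r_0)^{-s}$ by \eqref{eq:M} and \eqref{eq:horm}. Since $D\Phi_h=\Id+O(\theta)$, formula \eqref{eq:key1} gives
\begin{equation}\label{eq:base}
|L^{-1}dE-\Id|\le C(\kappa r_0)^{-s}\e^{1/s}\qquad\text{on }B_\Euc(\e).
\end{equation}

Next suppose that $r\le r_0$, that $I$ is maximal at $(x,r)$, and that $E=E_{I,x,r}$ is one-to-one on $B_\Euc(\e)$. Let $J$ be maximal at $(x,\kappa r)$, and let $F=E_{J,x,\kappa r}$. By Step~2 and \eqref{eq:scale},
\[
F(B_\Euc(\e))\subset U_{\kappa r}(x,C_1\e)\subset U_r(x,\e/C_1)\subset E(B_\Euc(\e)).
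\]
So $\Theta:=E^{-1}\circ F$ is a $C^1$ map of $B_\Euc(\e)$ into itself. The columns of $G^J_{\kappa r}$ are columns of $G_r$ multiplied by numbers in $[\kappa^s,1]$. We apply \eqref{eq:key2} to $F$ and then to $E$, at the common point $y=F(h)=E(\Theta(h))$:
\[
d\Theta(h)=dE(\Theta(h))^{-1}G^J_{\kappa r}(y)\bigl(\Id+O(\e^{1/s})\bigr)=L+O(\e^{1/s}),
\]
where now $L:=G_r^I(x)^{-1}G^J_{\kappa r}(x)$ is bounded by \eqref{eq:M}. The same formula \eqref{eq:M}, used for $J$ at $(x,\kappa r)$, shows that the entries of $L^{-1}=G^J_{\kappa r}(x)^{-1}G_r^I(x)$ have modulus at most $2\kappa^{-s}$. Hence
\begin{equation}\label{eq:ind}
|L^{-1}d\Theta-\Id|\le C\kappa^{-s}\e^{1/s}\qquad\text{on }B_\Euc(\e).
\end{equation}

Choose $\e$ so that the right sides of \eqref{eq:base} and \eqref{eq:ind} are at most $\frac12$. Then (c) holds for $r\in(\kappa r_0,r_0]$. If it holds at the radius $r$, then $\Theta$, and hence $F=E\circ\Theta$, is one-to-one, so it holds at the radius $\kappa r$. By induction it holds for all $r\in(0,r_0]$.
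\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ballbox}]
We apply Theorem~\ref{thm:chart} to a bounded neighborhood of $\overline\Omega$. Throughout, $r$ is sufficiently small.

\step{Step 1. The map $E$ on the unit ball.}
Let $I$ be maximal at $(x,r/\e)$, and let $\Delta h:=(\e^{\ell_{i_k}}h_k)_{1\le k\le n}$. Then
\[
E_{I,x,r}=E_{I,x,r/\e}\circ\Delta,\qquad
B_\Euc(\e^s)\subset\Delta(B_\Euc(1))\subset B_\Euc(\e).
\]
So $E_{I,x,r}$ is $C^1$ on $B_\Euc(1)$. Injectivity follows from (c), estimate \eqref{eq:jac} from (a), and inclusion \eqref{eq:incl} from (b) with $\delta=\e^s$ and \eqref{eq:scale}.

\step{Step 2. The doubling property.}
Let $I$ be maximal at $(x,r)$ and put $c:=\e/C_1$. By (b), \eqref{eq:scale} and $|\Phi_h|\le Cr$,
\begin{equation}\label{eq:sandwich}
B_\cc(x,cr)\subset E_{I,x,r}(B_\Euc(\e))\subset B_\cc(x,Cr).
\end{equation}
The middle set is a Euclidean neighborhood of $x$. As $x$ and $r$ are arbitrary, the triangle inequality shows that control balls are open. By (a) and (c), the measure of the middle set is comparable with $\Lambda(x,r)$. Since $\Lambda(x,r)\le\Lambda(x,ar)\le a^{ns}\Lambda(x,r)$ for $a\ge1$, we conclude that
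\begin{equation}\label{eq:vol}
C^{-1}\Lambda(x,r)\le|B_\cc(x,r)|\le C\Lambda(x,r).
\end{equation}
This implies \eqref{eq:doub}.

\step{Step 3. The Poincar\'e inequality.}
Let $B=B_\cc(x,r)$ and $r'=2r/c$. Write $E_{I,y,r'}(h)=\Phi_{I,h}y$, and note that $\Phi_{I,h}$ does not depend on $y$. If $y\in B$ and $I$ is maximal at $(y,r')$, then \eqref{eq:sandwich} gives $B\subset B_\cc(y,2r)\subset E_{I,y,r'}(B_\Euc(\e))$. Also, by \eqref{eq:vol} and \eqref{eq:doub},
\[
\Lambda(y,r')\le C|B_\cc(y,r)|\le C|B_\cc(x,2r)|\le C|B| .
\]
We change variables by $z=E_{I,y,r'}(h)$ and use (a). Summing over all $I$ removes the dependence of $I$ on $y$:
\[
\int_B|u-u_B|\,dy\le\int_B\frac1{|B|}\int_B|u(y)-u(z)|\,dz\,dy
\le C\sum_I\int_{|h|<\e}\int_B|u(y)-u(\Phi_{I,h}y)|\,dy\,dh .
\]
Fix $I$ and $h$. Write $\Phi_{I,h}$ as in \eqref{eq:Phi}, so that $\sum|t_i|\le Cr$, and let $\Phi_i$ be the product of its $i$ rightmost factors. Then
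\[
|u(y)-u(\Phi_{I,h}y)|\le\sum_i\Bigl|\int_0^{t_i}|X_{j_i}u|\bigl(e^{tX_{j_i}}\Phi_{i-1}y\bigr)\,dt\Bigr| .
\]
Each map $y\mapsto e^{tX_{j_i}}\Phi_{i-1}y$ is a diffeomorphism of $B$ onto a subset of $B_\cc(x,Cr)$, with Jacobian $1+O(r)$. Integrating in $y$ and changing variables, we obtain
\[
\int_B|u(y)-u(\Phi_{I,h}y)|\,dy\le Cr\sum_{j=1}^m\int_{B_\cc(x,Cr)}|X_ju|\,dy ,
\]
and \eqref{eq:poinc} follows.
\end{proof}

\begin{remark}
The argument also gives the more detailed statements \cite[Theorems~4.3 and~4.4]{MM}. They use the boxes $Q_I(\delta)=\{\|h\|_I<\delta\}$, which satisfy $B_\Euc(\delta^s)\subset Q_I(\delta)\subset B_\Euc(\sqrt n\,\delta)$ for $\delta\le1$. Theorem~\ref{thm:chart} thus gives injectivity on a fixed box, and the inclusion $E(Q_I(\delta))\supset B_\varrho(x,C_1^{-1}\delta^sr)$ for small $\delta$. Finally, applying $(\Phi_h^{-1})^*$ to \eqref{eq:dE} and using \eqref{eq:stable}, we get for every $I$
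\[
\partial_kE(h)=r^\ell\bigl(f_w+R_\ell(r\|h\|_I)\bigr)(E(h)),\qquad\text{where }Y_{i_k}=X_w,\ |w|=\ell .
\]
Once the error term in $R_\ell$ is expressed through \eqref{eq:horm}, this is the expansion of \cite[Theorem~4.3(b)]{MM}.
\end{remark}

\phantomsection
\addcontentsline{toc}{section}{References}
\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BBP} M.~Bramanti, L.~Brandolini and M.~Pedroni, \emph{Basic properties of nonsmooth H\"ormander's vector fields and Poincar\'e's inequality}, arXiv:0809.2872.

\bibitem{Chen} K.-T.~Chen, \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann. of Math. \textbf{65} (1957), 163--178.

\bibitem{FR} E.~Feleqi and F.~Rampazzo, \emph{Integral representation for bracket-generating multi-flows}, arXiv:1709.02677.

\bibitem{Jean} F.~Jean, \emph{Control of nonholonomic systems and sub-Riemannian geometry}, arXiv:1209.4387.

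\bibitem{Jer} D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem{LM} E.~Lanconelli and D.~Morbidelli, \emph{On the Poincar\'e inequality for vector fields}, Ark. Mat. \textbf{38} (2000), 327--342.

\bibitem{MaMi} M.~Mauhart and P.~W.~Michor, \emph{Commutators of flows and fields}, arXiv:math/9204221.

\bibitem{MM} A.~Montanari and D.~Morbidelli, \emph{Generalized Jacobi identities and ball-box theorem for horizontally regular vector fields}, arXiv:1201.5209.

\bibitem{MM12} A.~Montanari and D.~Morbidelli, \emph{Nonsmooth H\"ormander vector fields and their control balls}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2339--2375.

\bibitem{MMa} A.~Montanari and D.~Morbidelli, \emph{Almost exponential maps and integrability results for a class of horizontally regular vector fields}, Potential Anal. \textbf{38} (2013), 611--633.

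\bibitem{MMb} A.~Montanari and D.~Morbidelli, \emph{Step-$s$ involutive families of vector fields, their orbits and the Poincar\'e inequality}, arXiv:1106.2410.

\bibitem{Mor} D.~Morbidelli, \emph{Fractional Sobolev norms and structure of Carnot--Carath\'eodory balls for H\"ormander vector fields}, Studia Math. \textbf{139} (2000), 213--244.

\bibitem{NSW} A.~Nagel, E.~M.~Stein and S.~Wainger, \emph{Balls and metrics defined by vector fields. I. Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{RS} F.~Rampazzo and H.~J.~Sussmann, \emph{Commutators of flow maps of nonsmooth vector fields}, J. Differential Equations \textbf{232} (2007), 134--175.

\bibitem{TW} T.~Tao and J.~Wright, \emph{$L^p$ improving bounds for averages along curves}, J. Amer. Math. Soc. \textbf{16} (2003), 605--638.

\end{thebibliography}

\end{document}
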